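\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=magenta]{hyperref}
\usepackage[left=3.2cm, right=3.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cS}{\mathscr{S}}
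\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\QZ}{\mathscr{QZ}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\act}{\curvearrowright}

\begin{document}

\title[A noncommutative factor theorem for arbitrary lattices]{A noncommutative factor theorem \\ for arbitrary lattices in product groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be any lattice in a product $G_1 \times \dots \times G_d$ of locally compact second countable groups, and let $B$ be the product of their Furstenberg-Poisson boundaries. We show that the von Neumann algebras between $\rL(\Gamma)$ and $\rL(\Gamma \act B)$ are parametrized by $d$ independent invariant subalgebras, one for each factor. No irreducibility, freeness or quasi-center assumption is needed, and arbitrary tracial coefficients are allowed. It follows that the noncommutative factor theorem of Boutonnet and Houdayer holds without its boundary freeness condition. We show by counterexamples that its quasi-center condition cannot be deleted.
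\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

We call a Borel probability measure $\mu$ on a locally compact second countable (lcsc) group $H$ {\bf admissible} when it has a density with respect to Haar measure and its support is a neighborhood of $e$ that generates $H$ as a semigroup. An $(H,\mu)$-{\bf boundary} is an equivariant measurable quotient of the Furstenberg-Poisson boundary of $(H,\mu)$. We write $\cZ(H)$ for the center of $H$ and $\QZ(H)$ for its {\bf quasi-center}, which consists of the elements with open centralizer.

Fix $d \geq 2$. For $1 \leq i \leq d$, fix a lcsc group $G_i$, an admissible measure $\mu_i$ on $G_i$ and a $(G_i,\mu_i)$-boundary $(B_i,\nu_i)$. Put
$$G = \prod_{i} G_i, \qquad (B,\nu) = \prod_i (B_i,\nu_i), \qquad (\widehat B_i, \widehat \nu_i) = \prod_{j \neq i} (B_j,\nu_j),$$
and let $p_i : G \to G_i$ be the coordinate projections. A lattice $\Gamma < G$ is {\bf embedded with dense projections} if it injects into each factor and has dense image in each product of $d-1$ factors.

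Suppose for the moment that $\Gamma$ is such a lattice, that $\cZ(\Gamma)$ is finite, that $\Lambda = \Gamma/\cZ(\Gamma)$ and that the $B_i$ are the Furstenberg-Poisson boundaries. Boutonnet and Houdayer \cite[Theorem A]{BH23} proved a {\bf Noncommutative Factor Theorem (NFT)} in this setting, extending the factor theorem of Bader and Shalom \cite{BS06}. It states that every von Neumann algebra $\rL(\Lambda) \subset M \subset \rL(\Lambda \act B)$ equals $\rL(\Lambda \act C_1 \times \dots \times C_d)$ for some $(G_i,\mu_i)$-boundaries $C_i$, provided that the following two conditions hold for all $i$.
\begin{itemize}
\item[(QZ)] $\QZ(G_i) = \cZ(G_i)$.
\item[(BF)] In every nontrivial $(G_i,\mu_i)$-boundary, every noncentral element of $G_i$ has a null set of fixed points ({\bf boundary freeness}).
\end{itemize}
For semisimple algebraic groups, Amrutam, Jiang and Zhou \cite{AJZ26} (see also \cite{AJZ25}) added a tracial coefficient algebra, carrying an action of $G$ under which every $G_i$ is ergodic. Houdayer and Le Bars \cite{HLB26} obtained a $\mathrm C^*$-algebraic version for products of rank one boundaries. All three NFTs rely on freeness of the boundary action.

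We classify the intermediate subalgebras with none of these assumptions. From now on, the data are as follows.
\begin{itemize}
\item $\Gamma < G$ is an arbitrary lattice.
\item $\pi : \Gamma \to \Lambda$ is any quotient through which the action $\Gamma \act (B,\nu)$ factors, for instance $\Lambda = \Gamma$.
\item $(A,\tau)$ is any tracial von Neumann algebra with separable predual, with a trace preserving action of $\Lambda$, for instance $A = \C$.
\end{itemize}
We study the inclusion
$$N = A \rtimes \Lambda \ \subset \ \cB = (A \ovt \rL^\infty(B)) \rtimes \Lambda.$$
The canonical unitaries are denoted by $u_\lambda$, and we abbreviate $u_{\pi(\gamma)}$ to $u_\gamma$.

\begin{definition}
As in \cite{BBHP22}, we call $y \in N$ {\bf $G_i$-continuous} if $\|u_{\gamma_n} y u_{\gamma_n}^* - y\|_2 \to 0$ whenever $\gamma_n \in \Gamma$ and $p_i(\gamma_n) \to e$. The $G_i$-continuous elements of $A' \cap N$ form a $\Lambda$-invariant von Neumann algebra $N_i$. We put
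$$\cB_i = N_i \vee \rL^\infty(B_i) \subset \cB.$$
\end{definition}

\begin{letterthm}[NFT for arbitrary lattices]\label{thmA}
The map $M \mapsto (M \cap \cB_1, \dots, M \cap \cB_d)$ is a bijection from the set of von Neumann algebras $N \subset M \subset \cB$ onto the set of $d$-tuples $(M_1, \dots, M_d)$ of $\Lambda$-invariant von Neumann algebras $N_i \subset M_i \subset \cB_i$. Its inverse is given by
$$M = N \vee M_1 \vee \dots \vee M_d.$$
\end{letterthm}

The algebras $\cB_i$ are controlled by the following normal subgroups.

\begin{definition}
Let $\Lambda_i \lhd \Lambda$ consist of all $\lambda$ for which there is a neighborhood $U$ of $e$ in $G_i$ such that $\{\pi(\gamma) \lambda \pi(\gamma)^{-1} \mid \gamma \in \Gamma, \ p_i(\gamma) \in U\}$ is finite.
\end{definition}

We always have $N_i \subset A \rtimes \Lambda_i$. If $A = \C$, $\ker \pi$ is finite and $\Gamma$ is embedded with dense projections, then
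$$\Lambda_i = \pi\big(\Gamma \cap p_i^{-1}(\QZ(G_i))\big) \quad \text{and} \quad \cB_i = \rL(\Lambda_i \act B_i)$$
by Proposition \ref{prop-local}. This agrees with the computation of continuous elements in \cite[Theorem 2.1]{BH23}.

The proof in \cite{BH23} finds one nontrivial boundary inside $M$, and then uses its freeness to invoke a theorem of Suzuki \cite{Su20}. Our proof is different and has two steps. First, we build conditional expectations $\cB \to \cB_i$ as limits of averages of inner automorphisms coming from $N$, so that they preserve every intermediate subalgebra $M$. Slicing along the factors goes back to \cite{BS06}, and is also used in \cite{BBHP22, HLB26}. Our dynamical input is a variant of a lemma of Peterson \cite{Pe14}. Second, we use the modular theory of $M$ itself. The expectations force the Connes cocycle between the boundary state on $M$ and any of its $\Gamma$-translates to be a product of $d$ unitaries, one from each $M \cap \cB_i$. This yields a normal conditional expectation of $M$ onto $N \vee \bigvee_i (M \cap \cB_i)$, which has to be the identity. Cocycles are used in this way in Petz's theory of sufficient subalgebras \cite{Pe86}. The last deduction is modelled on the rigidity theorem of Das and Peterson \cite[Theorem 4.1]{DP22} and on its application to Radon-Nikodym factors by Zhou \cite{Zh24}.

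When the algebras $N_i$ are trivial, the classification takes the familiar form.

\begin{letterthm}[NFT without boundary freeness]\label{thmB}
Suppose that for every $i$ such that $B_i$ is nontrivial, $\Lambda_i = \{e\}$ and the center of $A$ has no nonscalar $G_i$-continuous element. Then every von Neumann algebra $N \subset M \subset \cB$ is of the form
$$M = \big(A \ovt \rL^\infty(C_1 \times \dots \times C_d)\big) \rtimes \Lambda$$
for unique $\Gamma$-equivariant quotients $C_i$ of $B_i$. If $p_i(\Gamma)$ is dense in $G_i$, then $C_i$ is a $(G_i,\mu_i)$-boundary.

Each of the following conditions implies that $\Lambda_i = \{e\}$.
\begin{itemize}
\item[$(\rm a)$] $p_i|_\Gamma$ is injective with dense image, $\cZ(\Gamma)$ is finite, $\Lambda = \Gamma/\cZ(\Gamma)$ and $\QZ(G_i) = \cZ(G_i)$.
\item[$(\rm b)$] $\Lambda$ acts faithfully on $\widehat B_i$.
\item[$(\rm c)$] $\widehat B_i$ is nontrivial and every nontrivial normal subgroup of $\Lambda$ has finite index.
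\end{itemize}
\end{letterthm}

Case (a) with $A = \C$ is \cite[Theorem A]{BH23} with (BF) removed. In the setting of that theorem, case (b) shows that one may remove (QZ) instead, as soon as two of the $B_j$ are nontrivial. Indeed, under (BF), an element of $\Gamma$ that acts trivially on a nontrivial $B_j$ is central in $G_j$, hence in $\Gamma$. Case (c) covers every simple lattice in a product of two nonamenable groups, such as those of \cite{BM00, CR09}. The assumption on $A$ holds for every action of $\Lambda$ on a tracial factor. It also holds for the actions considered in \cite{AJZ26} (see Section 2.1 there), so Theorem \ref{thmB} contains the case $d \geq 2$ of \cite[Theorem 1.1]{AJZ26}.

One would like to delete both (QZ) and (BF) and keep the crossed product conclusion, at least for groups with infinite conjugacy classes (icc). This is impossible.

\begin{letterthm}[Failure of the crossed product form]\label{thmC}
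There exist $(G_1,\mu_1)$ and $(G_2,\mu_2)$, with Furstenberg-Poisson boundaries $B_1$ and $B_2$, an icc lattice $\Gamma < G_1 \times G_2$ embedded with dense projections, and a von Neumann algebra $M$ such that
$$\rL(\Gamma) \subsetneq M \subset \rL(\Gamma \act B) \quad \text{and} \quad M \cap \rL^\infty(B) = \C 1.$$
Moreover, either one of the following can be arranged.
\begin{itemize}
\item[$(\rm i)$] Both pairs $(G_i,\mu_i)$ satisfy {\rm (BF)}.
\item[$(\rm ii)$] Both groups $G_i$ are nondiscrete and nonamenable, and $\Gamma$ has no nontrivial amenable normal subgroup.
\end{itemize}
\end{letterthm}

In our example for (i), $G_1$ is discrete and $G_2$ is compact. By Theorem \ref{thmB}, one of the two boundaries is trivial in any example for (i). Theorems \ref{thmB} and \ref{thmC} thus determine the role of both hypotheses of \cite[Theorem A]{BH23}: (QZ) alone is always enough, while (BF) alone is enough when two boundaries are nontrivial, but not in general. For probability measure preserving actions, intermediate subalgebras that are not crossed products appear in \cite{ADJS26, CF26}.

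{\hypersetup{linkcolor=black} \tableofcontents}

\section{Conditional expectations onto continuous elements}

Let $\rE : \cB \to \rL^\infty(B)$ be the canonical expectation onto $A \ovt \rL^\infty(B)$ followed by $\tau \otimes \id$. It is faithful, normal and $\Gamma$-equivariant for the conjugation action. Let $\rE_{N_i} : N \to N_i$ be the trace preserving expectation. For a probability measure $\eta \ll \widehat\nu_i$ on $\widehat B_i$, we write $\id \otimes \eta : \rL^\infty(B) \to \rL^\infty(B_i)$ for integration over $\widehat B_i$. The main goal of this section is the following result.

\begin{thm}\label{thm-expectation}
Let $1 \leq i \leq d$ and let $\eta$ be a probability measure on $\widehat B_i$ equivalent to $\widehat \nu_i$. There is a faithful normal conditional expectation $\rE_i^\eta : \cB \to \cB_i$ such that:
\begin{itemize}
\item[$(\rm i)$] $\rE_i^\eta(M) \subset M$ for every von Neumann algebra $N \subset M \subset \cB$;
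\item[$(\rm ii)$] $\rE \circ \rE_i^\eta = (\id \otimes \eta) \circ \rE$;
\item[$(\rm iii)$] $\rE_i^\eta(f y) = (\id \otimes \eta)(f) \, \rE_{N_i}(y)$ for all $f \in \rL^\infty(B)$ and $y \in N$.
\end{itemize}
\end{thm}

We use some standard facts about boundaries (see \cite[Sections 2 and 3]{BS06}). A product of boundaries is a boundary of the product group, for the product measure. If $(Y,\nu_Y)$ is an $(L,\mu_L)$-boundary, then the action is nonsingular, $g \mapsto g\nu_Y$ is norm continuous, and $g \mapsto \zeta \circ g^{-1}$ is $\rL^2$-continuous for every bounded measurable map $\zeta$ from $Y$ to a separable Hilbert space. Moreover, there is a map $\mathrm{bnd} : (L^\N, \mu_L^{\otimes \N}) \to Y$ with law $\nu_Y$ such that, writing $w_n = \omega_1 \cdots \omega_n$, every measurable $S \subset Y$ satisfies
\begin{equation}\label{eq-martingale}
\nu_Y(w_n^{-1} S) \to \mathbf 1_S(\mathrm{bnd}(\omega)) \quad \text{for almost every } \omega.
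\end{equation}

The first lemma is \cite[Lemma 5.1]{Pe14} (see also \cite[Lemma 2.2]{BH23}) without the irreducibility assumption. We replace the random ergodic theorem by Poincar\'e recurrence, as is done in a topological setting in \cite{HLB26}.

\begin{lem}\label{lem-contraction}
Let $I \subsetneq \{1, \dots, d\}$, possibly empty, and put $(Y,\nu_Y) = \prod_{j \notin I} (B_j,\nu_j)$. For every nonnull $S \subset Y$, there is a sequence $(\gamma_n)_n$ in $\Gamma$ such that $\nu_Y(\gamma_n S) \to 1$ and $p_i(\gamma_n) \to e$ for all $i \in I$.
\end{lem}

\begin{proof}
Write $G = H \times L$ with $H = \prod_{i \in I} G_i$ and $(L,\mu_L) = \prod_{j \notin I} (G_j,\mu_j)$, and write $g = (g_H,g_L)$ accordingly. Fix $\varepsilon > 0$ and a neighborhood $U$ of $e$ in $H$. Take an open neighborhood $W = W_H \times W_L$ of $e$ in $G$ such that $W_H^{-1} W_H \subset U$ and $\|k\nu_Y - \nu_Y\| < \varepsilon$ for all $k \in W_L$.

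Let $m$ be the invariant probability measure on $G/\Gamma$. The transformation
$$\big((\omega_1, \omega_2, \dots), g\Gamma\big) \mapsto \big((\omega_2, \omega_3, \dots), \omega_1^{-1} g\Gamma\big)$$
of $L^\N \times G/\Gamma$ preserves $\mu_L^{\otimes \N} \otimes m$, and $m(W\Gamma) > 0$. By Poincar\'e recurrence and Fubini's theorem, there is $g \in W$ such that, for almost every $\omega$, we have $w_n^{-1} g \in W\Gamma$ for infinitely many $n$. By \eqref{eq-martingale}, $\nu_Y(w_n^{-1} g_L S) \to 1$ with probability $\nu_Y(g_L S) > 0$. Hence there are $\omega$, $n$, $k \in W$ and $\gamma \in \Gamma$ with $w_n^{-1} g = k \gamma$ and $\nu_Y(w_n^{-1} g_L S) > 1 - \varepsilon$. Then $\gamma_H = k_H^{-1} g_H \in U$ and
$$\nu_Y(\gamma S) = (k_L \nu_Y)(w_n^{-1} g_L S) > 1 - 2\varepsilon.$$
As $U$ and $\varepsilon$ are arbitrary, the lemma follows.
\end{proof}

The case $I = \emptyset$ implies that, for $f \in \rL^\infty(B)$,
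\begin{equation}\label{eq-separation}
\int_B f \, {\rm d}(\gamma\nu) = 0 \ \text{ for all } \gamma \in \Gamma \quad \Longrightarrow \quad f = 0.
\end{equation}
Indeed, if $f \neq 0$, we may rescale so that $\operatorname{Re} f \geq 1$ on a nonnull set $S$, and we can choose $\gamma_n$ with $(\gamma_n^{-1}\nu)(S) \to 1$.

Next, let $\rho$ be a unitary representation of $\Gamma$ on a separable Hilbert space $\cH$, and fix $i$. A vector $v$ is $G_i$-continuous if $\rho(\gamma_n) v \to v$ whenever $p_i(\gamma_n) \to e$. Such vectors form a closed subspace, and we let $P$ be the orthogonal projection onto it. The group $\Gamma$ acts on $\rL^\infty(B,\cH)$ by $(\gamma \cdot \xi)(b) = \rho(\gamma) \xi(\gamma^{-1} b)$. We view $\rL^2(B_i,\cH) = \rL^2(B_i) \otimes \cH$ as a subspace of $\rL^2(B,\cH)$.

\begin{lem}\label{lem-averaging}
Let $K \subset \rL^\infty(B,\cH)$ be convex, $\Gamma$-invariant and closed in $\rL^2(B,\cH)$. For every $\xi \in K$ and every probability measure $\eta \ll \widehat\nu_i$, the function
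$$b \in B_i \mapsto \int_{\widehat B_i} P \xi(b,b') \, {\rm d}\eta(b')$$
belongs to $K$.
\end{lem}

\begin{proof}
For a neighborhood $U$ of $e$ in $G_i$, let $\cS_U$ be the weakly closed convex hull of $\{\rho(\gamma) \mid p_i(\gamma) \in U\}$, and let $\cS = \bigcap_U \cS_U$. Since $\cS_U \cS_U \subset \cS_{U^2}$ and $\cS_U^* = \cS_{U^{-1}}$, the set $\cS$ is a weakly compact convex semigroup of contractions, closed under adjoints. It fixes every $G_i$-continuous vector, so $TP = P = PT$ for all $T \in \cS$. Conversely, suppose that $\cS$ fixes $v$ and that $p_i(\gamma_n) \to e$. All weak cluster points of $(\rho(\gamma_n))_n$ lie in $\cS$, so $\rho(\gamma_n) v \to v$ weakly, hence in norm. The fixed vectors of $\cS$ are therefore exactly those in $P\cH$.

We first show that $(1 \otimes P)\zeta \in K$ for every $\zeta \in K \cap \rL^2(B_i,\cH)$. For any $\zeta \in \rL^\infty(B_i,\cH)$, we have
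\begin{equation}\label{eq-small}
\|\gamma \cdot \zeta - (1 \otimes \rho(\gamma)) \zeta\|_2 = \|\zeta \circ p_i(\gamma)^{-1} - \zeta\|_2 \to 0 \quad \text{as } p_i(\gamma) \to e.
\end{equation}
Let $\zeta \in K \cap \rL^2(B_i,\cH)$ and $\varepsilon > 0$. The set of vectors at distance at most $\varepsilon$ from $K$ is convex and weakly closed, so by \eqref{eq-small} it contains $(1 \otimes \cS_U)\zeta$ for small $U$. Thus $(1 \otimes \cS)\zeta \subset K$. The unique element $(1 \otimes T)\zeta$ of minimal norm in $(1 \otimes \cS)\zeta$ is fixed by $1 \otimes \cS$. It therefore equals $(1 \otimes PT)\zeta = (1 \otimes P)\zeta$, as required.

Now let $\xi \in K$ and $c = \|\xi\|_\infty$. Let $\zeta$ be in the essential range of the measurable map $b' \mapsto \xi(\cdot,b')$ from $\widehat B_i$ to $\rL^2(B_i,\cH)$. Then $\|\zeta\|_\infty \leq c$, and the sets
$$S_n = \{b' \in \widehat B_i \mid \|\xi(\cdot,b') - \zeta\|_2 < 1/n\}$$
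are nonnull. By Lemma \ref{lem-contraction}, there are $\gamma_n \in \Gamma$ with $p_i(\gamma_n) \to e$ and $\widehat\nu_i(\gamma_n S_n) \to 1$. Integrating first over $B_i$, and then over $\gamma_n S_n$ and its complement, we get
$$\|\gamma_n \cdot \xi - \gamma_n \cdot \zeta\|_2^2 \leq \frac{1}{n^2} + 4c^2 \Big( \|p_i(\gamma_n)^{-1}\nu_i - \nu_i\| + 1 - \widehat\nu_i(\gamma_n S_n) \Big) \to 0.$$
Along a subsequence, $\rho(\gamma_n)$ converges weakly to some $T \in \cS$. By \eqref{eq-small}, $\gamma_n \cdot \xi$ then converges weakly to $(1 \otimes T)\zeta$, which therefore lies in $K$. By the previous paragraph, $(1 \otimes P)\zeta = (1 \otimes P)(1 \otimes T)\zeta \in K$.

We have shown that $(1 \otimes P)\xi(\cdot,b') \in K$ for almost every $b'$. Since $K$ is closed and convex, we may integrate against $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-expectation}]
Let $\cH = \rL^2(N)$, let $\rho(\gamma) = \Ad(u_\gamma)$, and let $P$ be as above. Let $P_A$ be the projection onto the vectors fixed by $\Ad(w)$ for all $w \in \mathscr U(A)$. It commutes with $\rho(\Gamma)$, hence with $P$. So $P_A P$ is the projection onto the $A$-central $G_i$-continuous vectors.

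For $x \in \cB$ with Fourier coefficients $x_\lambda \in A \ovt \rL^\infty(B)$, define
$$\xi_x(b) = \sum_{\lambda \in \Lambda} x_\lambda(b) u_\lambda \in \cH.$$
For almost every $b$, we have $\|\xi_x(b)\|^2 = \rE(xx^*)(b) \leq \|x\|^2$ and
\begin{equation}\label{eq-symbol}
\langle \xi_x(b), y \rangle = \rE(xy^*)(b) \qquad (y \in N).
\end{equation}
Thus $x \mapsto \xi_x$ is injective, and on bounded sets it is continuous from the weak$^*$ topology of $\cB$ to the weak topology of $\rL^2(B,\cH)$. For $\gamma \in \Gamma$, $w \in \mathscr U(A)$, $f \in \rL^\infty(B)$ and $y \in N$, comparing Fourier coefficients gives
$$\xi_{u_\gamma x u_\gamma^*} = \gamma \cdot \xi_x, \qquad \xi_{wxw^*}(b) = w \xi_x(b) w^*, \qquad \xi_{fy}(b) = f(b) y.$$
Define an idempotent operator $R$ on $\rL^\infty(B,\cH)$, with values in $\rL^\infty(B_i,\cH)$, by
$$(R\xi)(b) = \int_{\widehat B_i} P_A P \xi(b,b') \, {\rm d}\eta(b').$$

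Let $\mathscr C$ be the closed convex hull of the group $\{\Ad(w u_\lambda) \mid w \in \mathscr U(A), \lambda \in \Lambda\}$ for the topology of pointwise weak$^*$ convergence. It is a compact set of unital completely positive maps on $\cB$. Given $x_1, \dots, x_n \in \cB$, the set
$$K = \{(\xi_{\Theta(x_1)}, \dots, \xi_{\Theta(x_n)}) \mid \Theta \in \mathscr C\} \subset \rL^\infty(B,\cH^{\oplus n})$$
is convex, weakly compact in $\rL^2$, and invariant under $\Gamma$ and $\mathscr U(A)$. Apply Lemma \ref{lem-averaging} to $\rho^{\oplus n}$ and $(\xi_{x_1}, \dots, \xi_{x_n}) \in K$, and then the Alaoglu-Birkhoff ergodic theorem to the unitary action of $\mathscr U(A)$. We find that $(R\xi_{x_1}, \dots, R\xi_{x_n}) \in K$. By compactness, there is a single $\Theta \in \mathscr C$ such that
$$\xi_{\Theta(x)} = R\xi_x \quad \text{for all } x \in \cB.$$
We check that $\rE_i^\eta = \Theta$ has the required properties.

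Property (i) holds for every element of $\mathscr C$. Property (ii) follows from \eqref{eq-symbol} with $y = 1$, because $P_A P 1 = 1$. In particular, $\Theta$ preserves the faithful normal state $(\nu_i \otimes \eta) \circ \rE$, so it is faithful and normal. It is idempotent because $R$ is. If $\Theta(x) = x$, then $\Theta(x^*x) - x^*x$ is positive and is annihilated by this state, so it vanishes. Hence the range of $\Theta$ is a von Neumann subalgebra, and $\Theta$ is a conditional expectation onto it.

For $y \in N$, we have $\Theta(y) \in N$ by (i), and $\Theta(y) = P_A P y$ in $\cH$. So $\Theta|_N$ is a trace preserving expectation onto $N_i$, that is, $\Theta|_N = \rE_{N_i}$. The formula for $\xi_{fy}$ now gives (iii). By (iii), the range of $\Theta$ contains $N_i$ and $\rL^\infty(B_i)$. It is contained in $\cB_i$, since the elements $fy$ span a weak$^*$ dense subspace of $\cB$. So the range is $\cB_i$.
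\end{proof}

It remains to locate $N_i$ inside $N$.

\begin{prop}\label{prop-local}
For every $i$, the following hold.
\begin{itemize}
\item[$(\rm i)$] $N_i \subset A \rtimes \Lambda_i$.
\item[$(\rm ii)$] $\Lambda_i$ acts trivially on $\widehat B_i$. Consequently, $\cB_i$ commutes with $A \ovt \rL^\infty(\widehat B_i)$.
\item[$(\rm iii)$] If $\ker \pi$ is finite and $p_i|_\Gamma$ is injective with dense image, then $\Lambda_i = \pi(\Gamma \cap p_i^{-1}(\QZ(G_i)))$. If moreover $A = \C$, then $N_i = \rL(\Lambda_i)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $y = \sum_\kappa y_\kappa u_\kappa \in N_i$ and suppose that $c = \|y_\lambda\|_2 > 0$. Choose $U$ such that $\|u_\gamma y u_\gamma^* - y\|_2 < c/2$ whenever $p_i(\gamma) \in U$. For such $\gamma$, the element $\kappa = \pi(\gamma) \lambda \pi(\gamma)^{-1}$ satisfies $\|y_\kappa\|_2 > c/2$. Only finitely many $\kappa$ do, so $\lambda \in \Lambda_i$.

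(ii) If $\lambda \in \Lambda_i$ acts nontrivially, there is a nonnull $S \subset \widehat B_i$ with $\lambda S \cap S = \emptyset$. By Lemma \ref{lem-contraction}, choose $\gamma_n$ with $p_i(\gamma_n) \to e$ and $\widehat\nu_i(\gamma_n S) \to 1$. Along a subsequence, $\pi(\gamma_n) \lambda \pi(\gamma_n)^{-1}$ is a constant $\kappa$. As $\kappa$ is nonsingular, $\widehat\nu_i(\kappa \gamma_n S) \to 1$. This is absurd, because $\kappa \gamma_n S = \gamma_n \lambda S$ is disjoint from $\gamma_n S$. The second assertion follows from the first, from (i) and from $N_i \subset A'$.

(iii) Let $g \in \Gamma$ with $\pi(g) \in \Lambda_i$. As $\ker\pi$ is finite, there is an open neighborhood $U$ of $e$ such that $h p_i(g) h^{-1}$ takes finitely many values for $h \in U \cap p_i(\Gamma)$. After shrinking $U$, the only value is $p_i(g)$. By density, $p_i(g)$ commutes with $U$, so $p_i(g) \in \QZ(G_i)$. Conversely, suppose that $p_i(g) \in \QZ(G_i)$. By injectivity, $g$ commutes with every $\gamma$ for which $p_i(\gamma)$ is close to $e$. Then $\pi(g) \in \Lambda_i$ and $u_g$ is $G_i$-continuous. Together with (i), this proves both assertions.
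\end{proof}

\section{Proofs of the main results}

We need three facts from modular theory. Let $\psi$ and $\psi'$ be faithful normal states on a von Neumann algebra $M$, and let $Q \subset M$ be a von Neumann subalgebra.
\begin{itemize}
\item[(M1)] There is a $\psi$-preserving normal conditional expectation $M \to Q$ if and only if $Q$ is globally invariant under the modular group $\sigma^\psi$ \cite[Theorem IX.4.2]{Ta03}.
\item[(M2)] If one normal conditional expectation $M \to Q$ preserves both $\psi$ and $\psi'$, then $[D\psi' : D\psi]_t \in Q$ for all $t \in \R$ \cite[Lemme 1.4.4]{Co73}.
\item[(M3)] Connes cocycles satisfy the chain rule, and $[D(\psi \circ \Ad(u^*)) : D\psi]_t = u \sigma_t^\psi(u^*)$ for every unitary $u \in M$ \cite[Section 1.2]{Co73}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $N \subset M \subset \cB$ and put $M_i = M \cap \cB_i$. This algebra is $\Lambda$-invariant and contains $N_i$. We first prove that $M$ coincides with
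$$Q = N \vee M_1 \vee \dots \vee M_d.$$
By Theorem \ref{thm-expectation}(i), each $\rE_i^\eta$ restricts to a normal conditional expectation $M \to M_i$. By Theorem \ref{thm-expectation}(ii), this expectation preserves $(\theta \otimes \eta) \circ \rE|_M$ for every probability measure $\theta \sim \nu_i$ on $B_i$.

Consider the faithful normal state $\psi = \nu \circ \rE|_M$ on $M$. We claim that $Q$ is invariant under its modular group $\sigma^\psi$. Each $M_i$ is invariant, by (M1) applied to $\rE_i^{\widehat\nu_i}|_M$. The algebra $A$ lies in the centralizer of $\psi$, so it is fixed pointwise. It remains to consider the unitaries $u_\gamma$. Let $\gamma = (g_1, \dots, g_d) \in \Gamma$, and for $0 \leq i \leq d$ define a faithful normal state on $M$ by
$$\psi_i = (g_1\nu_1 \otimes \dots \otimes g_i\nu_i \otimes \nu_{i+1} \otimes \dots \otimes \nu_d) \circ \rE|_M.$$
Then $\psi_0 = \psi$ and $\psi_d = \psi \circ \Ad(u_\gamma^*)$. The product measures defining $\psi_{i-1}$ and $\psi_i$ have the same marginal $\eta$ on $\widehat B_i$. Hence $\rE_i^\eta|_M$ preserves both states, and (M2) gives $[D\psi_i : D\psi_{i-1}]_t \in M_i$. By (M3),
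$$u_\gamma \sigma_t^\psi(u_\gamma^*) = [D\psi_d : D\psi_{d-1}]_t \cdots [D\psi_1 : D\psi_0]_t \in M_d \cdots M_1 \subset Q.$$
So $\sigma_t^\psi(u_\gamma) \in Q$, and the claim is proved.

By (M1), there is a $\psi$-preserving conditional expectation $\mathrm F : M \to Q$. Let $x \in M$ and $z = x - \mathrm F(x)$. Since $\mathrm F$ is $N$-bimodular and $\mathrm F(z) = 0$, all $y \in N$ and $\gamma \in \Gamma$ satisfy
$$\int_B \rE(zy^*) \, {\rm d}(\gamma\nu) = \psi(u_\gamma^* z y^* u_\gamma) = \psi(u_\gamma^* \mathrm F(z) y^* u_\gamma) = 0.$$
By \eqref{eq-separation}, $\rE(zy^*) = 0$ for all $y \in N$. By \eqref{eq-symbol}, $z = 0$. Thus $M = Q$.

Conversely, let $N_i \subset M_i \subset \cB_i$ be arbitrary $\Lambda$-invariant von Neumann algebras, and put $M = N \vee M_1 \vee \dots \vee M_d$. Fix $i$. We must show that $M \cap \cB_i \subset M_i$. By Proposition \ref{prop-local}(ii), the algebras $M_i$, $\rL^\infty(\widehat B_i)$ and $A$ commute pairwise, and each is normalized by the $u_\lambda$. So the products
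$$x f a u_\lambda \qquad (x \in M_i, \ f \in \rL^\infty(\widehat B_i), \ a \in A, \ \lambda \in \Lambda)$$
span a $\ast$-algebra. Its weak$^*$ closure contains $M_i$, $N$ and $\rL^\infty(\widehat B_i)$. It therefore contains $\cB_j$ for all $j \neq i$, and so it contains $M$. With $\eta = \widehat\nu_i$, Theorem \ref{thm-expectation}(iii) gives
$$\rE_i^\eta(x f a u_\lambda) = \eta(f) \, x \, \rE_{N_i}(a u_\lambda) \in M_i.$$
By normality, $M \cap \cB_i \subset \rE_i^\eta(M) \subset M_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $B_i$ is nontrivial. By Proposition \ref{prop-local}(i), $N_i \subset A' \cap A$, so $N_i = \C 1$ by assumption. Then $\cB_i = \rL^\infty(B_i)$, and $M \cap \cB_i = \rL^\infty(C_i)$ for a $\Gamma$-equivariant quotient $C_i$ of $B_i$. If $B_i$ is trivial, then $\cB_i \subset N$ and we let $C_i$ be a point. Theorem \ref{thmA} now gives the formula for $M$. The $C_i$ are unique because $\rE(M) = \rL^\infty(C_1 \times \dots \times C_d)$. If $p_i(\Gamma)$ is dense, then $\rL^\infty(C_i)$ is $G_i$-invariant by continuity, so $C_i$ is a $(G_i,\mu_i)$-boundary.

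In case (a), injectivity of $p_i|_\Gamma$ gives $\Gamma \cap p_i^{-1}(\cZ(G_i)) \subset \cZ(\Gamma)$, and we conclude by Proposition \ref{prop-local}(iii). Case (b) follows from Proposition \ref{prop-local}(ii). In case (c), suppose that $\Lambda_i \neq \{e\}$. By Proposition \ref{prop-local}(ii), $\Gamma$ acts on $\widehat B_i$ through a finite group. By Lemma \ref{lem-contraction}, every nonnull subset of $\widehat B_i$ then has a conull translate, and so is conull. This contradicts the nontriviality of $\widehat B_i$.
\end{proof}

Both counterexamples use the following observation. Let $\Gamma_0$ be a countable residually finite group with profinite completion $\overline{\Gamma_0}$. The diagonal copy of $\Gamma_0$ in $\Gamma_0 \times \overline{\Gamma_0}$ is a cocompact lattice embedded with dense projections. The Haar measure of $\overline{\Gamma_0}$ is admissible and has trivial Furstenberg-Poisson boundary.

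For the first example, put $\K = \F_3(\!(t)\!)$, $\cO = \F_3[[t]]$ and $V = \F_3[t,t^{-1}]$. Let $\Gamma = V \rtimes \Z$ be the group of affine maps $(v,k) : b \mapsto t^k b + v$ of $\K$. This is the lamplighter group $\Z/3\Z \wr \Z$. It is icc, and it is residually finite, as one sees by reducing modulo $t^n - 1$. Let $s = (0,1)$, let $m$ be the uniform measure on the subgroup $\F_3 \subset V$, and consider the admissible measure
$$\mu = m \ast \left(\tfrac12 \delta_s + \tfrac14 \delta_e + \tfrac14 \delta_{s^{-1}}\right) \ast m.$$
The description of the boundary in the next lemma is classical (see \cite{KV83, Ka91}). We include the short proof for this particular measure.

\begin{lem}\label{lem-lamplighter}
The Furstenberg-Poisson boundary of $(\Gamma,\mu)$ is $\K$, with a measure in the Haar class. The pair $(\Gamma,\mu)$ satisfies {\rm (BF)}.
\end{lem}

\begin{proof}
Let $(v_n,k_n)$ be the random walk started at $(v,k)$. Then $(k_n)_n$ is a lazy nearest neighbor walk on $\Z$ with positive drift. Given its trajectory, for $n \geq 1$, the coefficients of $v_n$ at the visited sites are independent and uniform, and the others are those of $v$. So $v_n$ converges in $\K$, and the limit has law
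$$\nu_{(v,k)} = \sum_{j \leq k} \alpha_k(j) \, m_{v + t^j\cO}.$$
Here $\alpha_k(j) > 0$ is the probability that $\min_n k_n = j$, and $m_{v + t^j\cO}$ is the normalized Haar measure on the coset. Thus $(\K,\nu_e)$ is a $(\Gamma,\mu)$-boundary, $\nu_e$ is in the Haar class, and $\nu_g = g\nu_e$.

To prove maximality, let $h$ be a bounded harmonic function. If $v - v' \in V \cap t^k\cO$, the walks started at $(v,k)$ and $(v',k)$ have the same law at their first visit to a sufficiently large site. By optional stopping, $h(v,k) = h(v',k)$. We may therefore define $h_n \in \rL^\infty(\K)$ to be equal to $h(v,n)$ on $v + t^n\cO$. Stopping at the first visit to a site $n > k$ gives
$$h(v,k) = \sum_{j \leq k} \alpha_{k,n}(j) \int h_n \, {\rm d}m_{v + t^j\cO},$$
where $\alpha_{k,n}$ is the law of the lowest site visited up to that time. We have $\alpha_{k,n} \to \alpha_k$ in $\ell^1$. If $f$ is a weak$^*$ cluster point of $(h_n)_n$, it follows that $h(g) = \int f \, {\rm d}(g\nu_e)$ for all $g \in \Gamma$. So $(\K,\nu_e)$ is the Furstenberg-Poisson boundary.

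Since $V$ is dense in $\K$, a $\Gamma$-invariant von Neumann subalgebra of $\rL^\infty(\K)$ is translation invariant. It thus equals $\rL^\infty(\K/H)$ for a closed subgroup $H$, and $tH = H$. Then $H$ is a closed $V$-submodule, hence a $\K$-subspace, so $H = 0$ or $H = \K$. The only nontrivial boundary is therefore $\K$, where a nontrivial affine map fixes at most one point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}{\rm (i)}]
Take $(G_1,\mu_1) = (\Gamma,\mu)$, and $G_2 = \overline\Gamma$ with its Haar measure. Then $B = \K$, and both pairs satisfy (BF). For $n \in \Z$, consider the projection
$$z_n = \frac13 \sum_{a \in \F_3} u_{at^n} \in \rL(V).$$
Let $D$ be the relative commutant of $\{z_n \mid n \in \Z\}$ in $\rL(V \act \K)$. It contains $\rL(V)$, and it is normalized by $u_s$ because $u_s z_n u_s^* = z_{n+1}$. So the weak$^*$ closed span $M$ of $\bigcup_k D u_s^k$ is a von Neumann algebra containing $\rL(\Gamma)$. The canonical expectation onto $\rL(V \act \K)$ maps $M$ into $D$, so $M \cap \rL^\infty(\K) \subset D$. A function commuting with $z_n$ is invariant under translation by $t^n$, as one sees on Fourier coefficients. Since $V$ acts ergodically on $\K$, we get $M \cap \rL^\infty(\K) = \C 1$.

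Finally, let $\chi(b) = \exp(2\pi \mathrm i \, b_0/3)$, where $b_0$ is the constant coefficient of $b \in \K$. As $\chi$ commutes with $z_n$ for $n \neq 0$, the element $x = (1 - z_0)\chi(1 - z_0)$ lies in $D$. We have $\rE(z_0\chi) = \rE(\chi z_0) = \chi/3$ and $z_0 \chi z_0 = 0$. Hence $\rE(x) = \chi/3$ is not a scalar, and $x \notin \rL(\Gamma)$.
\end{proof}

The second example relies on a theorem of Izumi \cite[Theorem 4.1]{Iz04}. Let $\Sigma$ be a countable group, $\theta$ a probability measure whose support generates $\Sigma$ as a semigroup, and $Y$ the Furstenberg-Poisson boundary. View $\rL(\Sigma)$ as acting on $\ell^2(\Sigma)$ with canonical conjugation $J$, and put $r_g = J u_g J$. For $f \in \rL^\infty(Y)$, view its Poisson transform $h_f \in \ell^\infty(\Sigma)$ as a diagonal operator. Then $f u_g \mapsto h_f u_g$ extends to a normal unital complete order isomorphism
$$\Psi : \rL(\Sigma \act Y) \to \Big\{ T \in \mathbf B(\ell^2(\Sigma)) \ \Big| \ \sum_{g} \theta(g) \, r_g T r_g^* = T \Big\}.$$

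\begin{proof}[Proof of Theorem \ref{thmC}{\rm (ii)}]
Let $\Sigma = K \ast F$, where $K = \langle a \rangle \cong \Z/4\Z$ and $F \cong \Z/3\Z$. Let $\theta = \frac12(m_K + m_F)$, where $m_K$ and $m_F$ are the uniform measures, and let $Y$ and $\Psi$ be as above. We first construct $\rL(\Sigma) \subsetneq M_0 \subset \rL(\Sigma \act Y)$ with $M_0 \cap \rL^\infty(Y) = \C 1$.

Identify $\rL(K)$ with $\C^4$ so that $u_a = (1, \mathrm i, -1, -\mathrm i)$, and put
$$w = \tfrac{1 - \mathrm i}{2} u_a + \tfrac{1 + \mathrm i}{2} u_a^3 = (1,1,-1,-1).$$
Then $K' = \{1, w, u_a^2, w u_a^2\} \cong (\Z/2\Z)^2$ is a group of unitaries and an orthonormal basis of $\rL(K)$. By freeness, the subgroup $\Sigma'$ of $\mathscr U(\rL(\Sigma))$ generated by $K'$ and $F$ is $K' \ast F$, and it is an orthonormal basis of $\ell^2(\Sigma)$. So we may identify $\ell^2(\Sigma') = \ell^2(\Sigma)$ and $\rL(\Sigma') = \rL(\Sigma)$, with the same $J$. Define $Y'$ and $\Psi'$ using $\Sigma'$ and $\theta' = \frac12(m_{K'} + m_F)$.

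By orthogonality of characters, the average of $r_g T r_g^*$ over $K$ and its average over $K'$ are both equal to $\sum_q qTq$, where $q$ runs over the four minimal projections of $J\rL(K)J$. Hence $\Psi$ and $\Psi'$ have the same range. The map $\Psi^{-1} \circ \Psi' : \rL(\Sigma' \act Y') \to \rL(\Sigma \act Y)$ is a unital complete order isomorphism, hence a $\ast$-isomorphism, and it is the identity on $\rL(\Sigma)$.

Let $\Sigma_w$ be the normal closure of $w$ in $\Sigma'$, and let $D \subset \rL^\infty(Y')$ be the algebra of $\Sigma_w$-invariant functions. The quotient $\Sigma'/\Sigma_w \cong \Z/2\Z \ast \Z/3\Z$ is nonamenable, so it carries nonconstant bounded harmonic functions, and $D \neq \C 1$. Therefore
$$M_0 = (\Psi^{-1} \circ \Psi')(D \rtimes \Sigma')$$
strictly contains $\rL(\Sigma)$. The Poisson transforms of elements of $D$ are left $\Sigma_w$-invariant, hence right $\Sigma_w$-invariant by normality. It follows that $\Psi(M_0) = \Psi'(D \rtimes \Sigma')$ commutes with $JwJ$.

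Now let $f \in M_0 \cap \rL^\infty(Y)$. The operator $h_f$ is diagonal in the basis $\Sigma$ and commutes with $JwJ = \frac{1 + \mathrm i}{2} r_a + \frac{1 - \mathrm i}{2} r_a^3$. Comparing matrix entries shows that $h_f$ is right $K$-invariant. Harmonicity then reads $h_f(g) = \frac13 \sum_{k \in F} h_f(gk)$, so $h_f$ is also right $F$-invariant. Thus $f$ is constant.

To finish, let $H = \PSL_2(\R)$, with an admissible measure $\kappa$ and Furstenberg-Poisson boundary $X$. The lattice $\Delta = \PSL_2(\Z[\sqrt 2]) < H \times H$ is embedded with dense projections, and $\Sigma$ is residually finite. Put
$$(G_1,\mu_1) = (\Sigma \times H, \theta \otimes \kappa), \qquad (G_2,\mu_2) = (\overline\Sigma \times H, \mathrm{Haar} \otimes \kappa).$$
These groups are nondiscrete and nonamenable, and $\Gamma = \Sigma \times \Delta$ is a lattice in $G_1 \times G_2$ embedded with dense projections. Neither $\Sigma$ nor $\Delta$ has a nontrivial amenable normal subgroup. The same is then true of $\Gamma$, which in particular is icc. We have $B = Y \times X^2$ and
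$$\rL(\Gamma \act B) = \rL(\Sigma \act Y) \ovt \rL(\Delta \act X^2).$$
The algebra $M = M_0 \ovt \rL(\Delta)$ strictly contains $\rL(\Gamma)$. If $f \in M \cap \rL^\infty(B)$, then its slices lie in $M_0 \cap \rL^\infty(Y) = \C 1$ and in $\rL(\Delta) \cap \rL^\infty(X^2) = \C 1$ respectively. So $f$ is constant.
\end{proof}

\end{document}
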